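# Which norms admit a well-distributed set with a separated distance set?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich and Łaba proved that a well-distributed planar set can have a separated distance set only if the unit ball is a polygon. We give a complete characterization in every dimension: such a set exists if and only if the unit ball is a linear image of a polytope with algebraic vertices. For every polytope norm we also determine the least possible order of growth of the number of distances in $[0,N]$. It is $N^\kappa$ for an explicit integer $\kappa$. For polygons with transcendental slopes, this replaces the bound $N\log N/\log\log N$ of Konyagin and Łaba by the optimal $N^2$. Finally, for general planar norms we raise the Iosevich–Łaba exponent $3/2$ to $8/5$.

## 1. Introduction

Let $K\subset\mathbb R^d$, $d\ge2$, be an origin-symmetric convex body, with norm $\|\cdot\|$. The Euclidean norm is $|\cdot|$. A set $S\subset\mathbb R^d$ is *well-distributed* if $S+\rho K=\mathbb R^d$ for some $\rho>0$. Put
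$$\Delta(S)=\{\|x-y\|:x,y\in S\},\qquad D_S(N)=\#\big(\Delta(S)\cap[0,N]\big).$$
A set is *separated* if the distances between its distinct elements are bounded below by a positive constant. Throughout, $N\ge1$. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ may depend on $K$ and $S$, but not on $N$.

### Previous results

In the following statements, $S$ is well-distributed.

* Iosevich and Łaba [IŁ1] proved that if $d=2$ and $\Delta(S)$ is separated, then $K$ is a polygon. In [IŁ2] they weakened the hypothesis to $D_S(N)=O(N)$. They also showed that if $\liminf D_S(N)/N^{3/2}=0$, then the extreme points of $K$ are nowhere dense in $\partial K$.
* Kolountzakis [Ko] proved in every dimension that $K$ is a polytope if $\Delta(S)$ has infinitely many gaps of length bounded below. He remarked that it is not clear which polytopes admit a separated distance set. Rice [Ri, §4] also records this as open.
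* Konyagin and Łaba [KŁ] proved that, for $d=2$, the bound $D_S(N)=O(N)$ is attainable exactly when $K$ is a polygon whose sides have algebraic slopes in some coordinate system. For all other polygons they proved $D_S(N)\gg N\log N/\log\log N$. They also showed that $D_S(N)\gg N^{3/2}$ if the set of extreme points has positive length.

### New results

The first theorem answers the question of Iosevich, Łaba and Kolountzakis.

**Theorem 1.** *There is a well-distributed $S\subset\mathbb R^d$ with $\Delta(S)$ separated if and only if $K$ is the image, under an invertible linear map, of a polytope whose vertices have algebraic coordinates.*

This is new even in the plane, where the condition differs from that of [KŁ]. For example, take the hexagonal norm $\max(|x|,|y|,|x+y|/\tau)$ with $1<\tau<2$. Then $D_{\mathbb Z^2}(N)=O(N)$ for every $\tau$, but a separated distance set is possible only for algebraic $\tau$.

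We write vectors as columns and linear forms as rows. A *facet form* of $K$ is a linear form $\ell$ that agrees with $\|\cdot\|$ on a nonempty open set. Such a form satisfies $|\ell(x)|\le\|x\|$ everywhere. Let $\mathcal L$ be the set of facet forms. If $K$ is a polytope, then $\mathcal L$ is finite and $\|x\|=\max_{\ell\in\mathcal L}\ell(x)$.

Let $\mathbb A$ be the field of real algebraic numbers. For a real row vector $a$, let $\operatorname{rk}(a)$ be the dimension over $\mathbb A$ of the $\mathbb A$-span of its entries. When $\mathcal L\neq\emptyset$, define
$$\kappa(K)=\min_{M\in GL_d(\mathbb R)}\ \max_{\ell\in\mathcal L}\ \operatorname{rk}(\ell M)\in\{1,\dots,d\}.$$

**Theorem 2.** *Let $K\subset\mathbb R^d$ be a symmetric polytope.*

1. *Every well-distributed $S$ satisfies $D_S(N)\gg N^{\kappa(K)}$.*
2. *Some well-distributed $S$ satisfies $D_S(N)\ll N^{\kappa(K)}$.*

*Part 1 holds more generally for every $K$ whose facet forms span $(\mathbb R^d)^*$.*

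By definition, $\kappa(K)=1$ means that in some coordinate system every facet form is a real multiple of a form with algebraic coefficients. We then say that $K$ has *algebraic normals*. Theorem 2 and Kolountzakis's theorem, in the form of Lemma 9 below, give a dichotomy.

**Corollary 3.** *In every dimension, a well-distributed set with $D_S(N)=O(N)$ exists if and only if $K$ is a polytope with algebraic normals. For every other polytope, every well-distributed set has $D_S(N)\gg N^2$.*

In the plane $N^2$ is optimal, since $D_{\mathbb Z^2}(N)\ll N^2$ for every norm. The lower bound in [KŁ] comes from estimates for sums of transcendental dilates $A+\lambda A$. For general finite sets, the best possible gain in those estimates is a factor $e^{c\sqrt{\log\#A}}$ [CL]. Our proof is different. It uses the fact that $D_S$, as defined here and in [IŁ2, KŁ], counts the short distances occurring anywhere in $S$.

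We also compute the exponent for almost every polytope.

**Theorem 4.** *Let $K\subset\mathbb R^d$ be a polytope with $2m$ facets and facet forms $\pm\ell_1,\dots,\pm\ell_m$. If the $md$ coefficients of $\ell_1,\dots,\ell_m$ are algebraically independent over $\mathbb Q$, then*
$$\kappa(K)=d-\left\lfloor\frac{d^2-1}{m}\right\rfloor .$$

For example, a generic symmetric polytope in $\mathbb R^3$ has optimal order $N$ if it has 6 or 8 facets, $N^2$ if it has between 10 and 16, and $N^3$ if it has at least 18.

The last theorem improves the exponent $3/2$ of [IŁ2, KŁ].

**Theorem 5.** *Let $d=2$. Let $\nu(N)$ be the largest number of extreme points of $K$ whose polar angles are pairwise at least $1/N$ apart modulo $2\pi$. Every well-distributed $S$ satisfies*
$$D_S(N)\gg N^{2/5}\nu(N)^{6/5}.$$
*In particular, $D_S(N)\gg N^{8/5}$ if the set of extreme points has positive length, for instance if $K$ is strictly convex.*

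Theorems 2 and 5 together show that if $\liminf D_S(N)/N^{8/5}=0$ in the plane, then $\partial K$ is a union of segments and a set of length zero. Moreover, all these segments have algebraic slopes in one coordinate system.

For special norms, comparable or stronger bounds are known: see [GK] for the Euclidean norm, [GIOW, Corollary 1.5] for smooth positively curved norms, and [Ga, MS] for norms with well-behaved bisectors. Theorem 5 has no regularity hypothesis. We do not claim that $8/5$ is sharp.

## 2. Constructions

We use the classical model sets of Meyer [Me], as did [KŁ]. Let $F\subset\mathbb R$ be a number field with ring of integers $\mathcal O$. For $R\ge1$ put
$$T(R)=\{\alpha\in\mathcal O:\ |\sigma(\alpha)|\le R\text{ for every embedding }\sigma:F\to\mathbb C\text{ other than the inclusion}\}.$$
These sets have three properties.

* **(T1)** $T(R)$ is separated. A nonzero difference of two of its elements has field norm at least $1$ in absolute value. The difference therefore has absolute value at least $(2R)^{1-[F:\mathbb Q]}$.
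* **(T2)** For some $R_0$, the set $T(R_0)$ is well-distributed in $\mathbb R$. The Minkowski embedding makes $\mathcal O$ a full lattice in a space $\mathbb R\times H$, where the first coordinate is the inclusion. Every point $(t,0)$ lies within bounded distance of this lattice.
* **(T3)** If $a$ is a row with entries in $\mathcal O$, there is $R_1$ such that $a(x-y)\in T(R_1)$ for all $x,y\in T(R_0)^d$. This is the triangle inequality in each embedding.

**Proof of Theorem 2, part 2.** Let $M$ attain $\kappa=\kappa(K)$. After clearing denominators, we can write
$$\ell M=\sum_{k=1}^{\kappa}c_{\ell,k}\,a_{\ell,k}\qquad(\ell\in\mathcal L),$$
where $c_{\ell,k}\in\mathbb R$ and the $a_{\ell,k}$ are rows of real algebraic integers. Let $F$ contain all their entries, and put $S=M\,T(R_0)^d$. This set is well-distributed by (T2).

Every distance at most $N$ equals $\ell M(x-y)$ for some $\ell\in\mathcal L$ and some $x,y\in T(R_0)^d$ with $|x-y|\ll N$. By (T1) and (T3), each $a_{\ell,k}(x-y)$ takes $O(N)$ values. Hence $D_S(N)\ll N^\kappa$. ∎

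**Proof of sufficiency in Theorem 1.** A symmetric polytope has algebraic vertices if and only if its facet forms have algebraic coefficients. Indeed, each vertex $v$, and each facet form $\ell$, is the unique solution of the linear equations $\ell(v)=1$ given by its incidences.

Suppose therefore that all $\ell M$, $\ell\in\mathcal L$, have algebraic entries, with $M$ invertible. Choose a positive integer $b$ such that all entries of all $b\ell M$ are algebraic integers. Let $F$ contain them and put $S=M\,T(R_0)^d$. By (T3), $b\,\Delta(S)\subset T(R_1)$ for some $R_1$. So $\Delta(S)$ is separated by (T1). ∎

## 3. Linearizing a well-distributed set

For a well-distributed $S$, fix a map $x\mapsto[x]\in S$ with $\|x-[x]\|\le\rho$. In this section we assume that
$$0\in S,\qquad \mathcal L\text{ spans }(\mathbb R^d)^*,\qquad D_S(N)<\infty\text{ for all }N. \tag{1}$$

**Lemma 6.** *For every $R>0$, the set $(S-S)\cap RK$ is finite.*

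*Proof.* Fix $\ell\in\mathcal L$. Choose $u$ and $\varepsilon>0$ such that $\ell=\|\cdot\|$ on $u+\varepsilon K$, and put $t=(R+\rho)/\varepsilon$. Given $x,y\in S$ with $\|x-y\|\le R$, let $z=[x-tu]$. Both $x-z$ and $y-z$ lie in $t(u+\varepsilon K)$, so
$$\ell(x-y)=\|x-z\|-\|y-z\|.$$
Both distances on the right are at most $t(\|u\|+\varepsilon)$. Hence $\ell(x-y)$ takes only finitely many values. Apply this to $d$ linearly independent facet forms. ∎

The next lemma is Lagarias's address map [La].

**Lemma 7.** *There are a real $d\times n$ matrix $V$ and a Lipschitz map $f:\mathbb R^d\to\mathbb R^n$ such that $f(0)=0$, $f(S)\subset\mathbb Z^n$, and $Vf(s)=s$ for all $s\in S$.*

*Proof.* Let $G=(S-S)\cap3\rho K$, which is finite. For distinct $x,y\in S$, divide the segment between them into $k=\lceil\|x-y\|/\rho\rceil$ equal pieces, and replace each interior division point $p$ by $[p]$. This expresses $x-y$ as a sum of $k$ elements of $G$.

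The group generated by $G$ thus contains $S$. It is finitely generated and torsion-free, so it has a $\mathbb Z$-basis. Take this basis as the columns of $V$, and let $f(s)\in\mathbb Z^n$ be the coordinate vector of $s\in S$. Then
$$|f(x)-f(y)|\ll\lceil\|x-y\|/\rho\rceil\ll\|x-y\|\qquad(x,y\in S),$$
because the nonzero distances in $S$ are bounded below. Extend each coordinate of $f$ to a Lipschitz function on $\mathbb R^d$. ∎

We now rescale $f$ and differentiate the limit. This device is known from the study of self-affine tilings, where it goes back to Thurston; see [KS].

Let $N_j\to\infty$ be any sequence. By the Arzelà–Ascoli theorem, after passing to a subsequence, $f(N_jx)/N_j$ converges locally uniformly to a Lipschitz map $\varphi:\mathbb R^d\to\mathbb R^n$. Since $f(x)=f([x])+O(1)$, we also have
$$f([N_jx])/N_j\longrightarrow\varphi(x). \tag{2}$$
Applying $V$ gives $V\varphi(x)=x$. By Rademacher's theorem, $\varphi$ is differentiable at some point $x_0$. Its derivative there is a real $n\times d$ matrix $W$ satisfying
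$$VW=I_d .$$

For each $\ell\in\mathcal L$, write
$$\ell V=g_\ell P_\ell, \tag{3}$$
where $P_\ell$ is an integer matrix and $g_\ell$ is a real row whose entries are linearly independent over $\mathbb Q$. To do this, take for $g_\ell$ a basis of any finitely generated subgroup of $\mathbb R$ containing the entries of $\ell V$. If $\mathcal L$ is finite, we take the same row $g_\ell=g$ for all $\ell$. For $s\in S$ we have
$$\ell(s)=g_\ell P_\ell f(s), \tag{4}$$
so the real number $\ell(s)$ determines the integer vector $P_\ell f(s)$.

**Lemma 8.** *There is an $n\times d$ matrix $W'$ over $\mathbb A$ such that $VW'$ is invertible and every polynomial over $\mathbb Q$ in the matrix entries that vanishes at $W$ also vanishes at $W'$.*

*Proof.* The ideal of rational polynomials vanishing at $W$ has finitely many generators $p_1,\dots,p_s$. Choose an open box $B$ with rational corners that contains $W$ and is so small that $VY$ is invertible for all $Y\in B$. The conditions
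$$p_1(Y)=\dots=p_s(Y)=0,\qquad Y\in B$$
form a finite system of polynomial equations and inequalities over $\mathbb Q$ with a real solution. By the Tarski–Seidenberg transfer principle [BCR, Chapter 5], such a system has a solution in every real closed field, in particular in $\mathbb A$. ∎

## 4. The lower bound in Theorem 2

Assume that $\mathcal L$ spans, and write $\kappa=\kappa(K)$. If some $D_S(N)$ is infinite, there is nothing to prove. So, after translating $S$, we may assume (1).

Suppose that $D_S(N_j)/N_j^\kappa\to0$ for some sequence $N_j\to\infty$, and apply Section 3 to this sequence. Implied constants below are independent of $j$.

**Step 1: some $\ell\in\mathcal L$ has $\operatorname{rank}(P_\ell W)\ge\kappa$.** Otherwise all $\kappa\times\kappa$ minors of all $P_\ell W$ vanish. These minors are integer polynomials in the entries of $W$. By Lemma 8, each $P_\ell W'$ is then a matrix over $\mathbb A$ of rank less than $\kappa$.

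Put $M=VW'$, which is invertible. By (3), the entries of $\ell M$ are the images of the columns of $P_\ell W'$ under the $\mathbb A$-linear map $g_\ell$. Hence $\operatorname{rk}(\ell M)<\kappa$ for every $\ell$, contrary to the definition of $\kappa$.

**Step 2: $\ell$ takes many values on a small piece of $S$.** Fix $\ell$ as in Step 1. Choose a matrix $P$ consisting of $\kappa$ rows of $P_\ell$, and a real $d\times\kappa$ matrix $J$, such that $PWJ=I_\kappa$. Choose $u$ and $\varepsilon>0$ such that $\ell=\|\cdot\|$ on $u+\varepsilon K$. By scaling, we may assume $\|u\|+\varepsilon\le1$.

Let $B_r$ be the closed Euclidean ball of radius $r$ about the origin in $\mathbb R^\kappa$. By differentiability, we can fix $r>0$ such that, for all $y\in B_r$,
$$\|Jy\|\le\varepsilon/2,\qquad \big|P\big(\varphi(x_0+Jy)-\varphi(x_0)\big)-y\big|\le r/4 .$$
For large $j$, the continuous map
$$h_j(y)=N_j^{-1}Pf\big(N_j(x_0+Jy)\big)-P\varphi(x_0)$$
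therefore satisfies $|h_j(y)-y|\le r/2$ on $B_r$. For each $w\in B_{r/2}$, the map $y\mapsto w+y-h_j(y)$ sends $B_r$ into itself, so it has a fixed point by Brouwer's theorem. Thus
$$h_j(B_r)\supset B_{r/2}.$$

Let $A_j=\{[N_j(x_0+Jy)]:y\in B_r\}\subset S$. Since $f(x)=f([x])+O(1)$, every point of the ball $N_j(P\varphi(x_0)+B_{r/2})$ is within $O(1)$ of $Pf(A_j)$. Comparing volumes gives $\#Pf(A_j)\gg N_j^\kappa$. By (4),
$$\#\ell(A_j)\gg N_j^\kappa .$$

**Step 3: these values give distinct distances.** Let $z_j=[N_j(x_0-u)]$. For large $j$ and all $s\in A_j$,
$$\|s-z_j-N_ju\|\le N_j\varepsilon/2+2\rho\le N_j\varepsilon .$$
Hence $\|s-z_j\|=\ell(s)-\ell(z_j)$, and this distance is at most $N_j$. It follows that $D_S(N_j)\gg N_j^\kappa$, a contradiction. ∎

## 5. Necessity in Theorem 1

The following lemma is a consequence of [Ko, Corollary 1]. We include a short proof, using the two-centre argument of Moser and [IŁ1].

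**Lemma 9.** *If $S$ is well-distributed and $\liminf D_S(N)/N<\infty$, then $K$ is a polytope.*

*Proof.* Fix $p,p'\in S$ and put $R=\rho+\|p-p'\|$. By averaging, there are an integer $L$ and a sequence $t_j\to\infty$ such that each interval $I_j=[t_j-R,t_j+R]$ contains at most $L$ elements of $\Delta(S)$.

Suppose the norm is differentiable at $u\in\partial K$, with derivative $\lambda_u$. Then $\|tu+e\|=t+\lambda_u(e)+o(1)$ as $t\to\infty$, uniformly for bounded $e$. For $z_j=[p+t_ju]$, the distances $\|z_j-p'\|$ and $\|z_j-p\|$ lie in $I_j$, and their difference tends to $\lambda_u(p-p')$. For each $j$ there are at most $L^2$ possible differences. So $\lambda_u(p-p')$ takes at most $L^2$ values as $u$ varies.

Since $S-S$ spans $\mathbb R^d$, there are only finitely many forms $\lambda_u$. The identity $\|x\|=\max_u\lambda_u(x)$ holds on the dense set of points of differentiability, and hence everywhere. ∎

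Now suppose that distinct elements of $\Delta(S)$ differ by at least $\delta>0$. By Lemma 9, $K$ is a polytope. After translating $S$, (1) holds, and we apply Section 3 to any sequence $N_j\to\infty$. Recall that a single row $g$ now serves for all $\ell$ in (3).

**Claim.** *Let $\ell,\ell'\in\mathcal L$, and let $u,u'$ lie in the relative interiors of the facets $K\cap\{\ell=1\}$ and $K\cap\{\ell'=1\}$, respectively. Then $P_\ell Wu=P_{\ell'}Wu'$.*

*Proof.* Fix an integer $H>4\rho/\delta$. For $t>0$ and each $j$, put
$$s_k=[N_j(x_0+ktu)],\qquad s'_k=[N_j(x_0+ktu')]\qquad(0\le k\le H).$$
Since $\ell(u)=\ell'(u')=1$, all $H+1$ numbers $\ell(s_k)-\ell'(s_k')$ lie within $2\rho$ of $N_j(\ell(x_0)-\ell'(x_0))$. So there are indices $a<b$ with
$$|\ell(s_b-s_a)-\ell'(s'_b-s'_a)|<\delta .$$

We have $s_b-s_a=N_j(b-a)tu+O(1)$. For fixed $t$ and large $j$, it follows that $\ell(s_b-s_a)=\|s_b-s_a\|$. Likewise $\ell'(s'_b-s'_a)=\|s'_b-s'_a\|$. These two elements of $\Delta(S)$ differ by less than $\delta$, so they are equal. By (4) and the rational independence of the entries of $g$,
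$$P_\ell\big(f(s_b)-f(s_a)\big)=P_{\ell'}\big(f(s'_b)-f(s'_a)\big).$$

Some pair $(a,b)$ occurs for infinitely many $j$. Dividing by $N_j$ and using (2), we get
$$P_\ell\big(\varphi(x_0+btu)-\varphi(x_0+atu)\big)=P_{\ell'}\big(\varphi(x_0+btu')-\varphi(x_0+atu')\big).$$
The pair $(a,b)$ may depend on $t$, but one pair occurs along a sequence $t\to0$. Divide by $(b-a)t$ and pass to the limit along this sequence. This proves the claim. ∎

Let $w$ be the common value of the vectors $P_\ell Wu$. The relative interior of the facet $K\cap\{\ell=1\}$ spans $\mathbb R^d$, so
$$P_\ell W=w\,\ell\qquad\text{for all }\ell\in\mathcal L .$$
Thus the matrix formed by placing all the $P_\ell W$ side by side has rank at most one. By Lemma 8, applied to its $2\times2$ minors, the same holds with $W'$ in place of $W$.

The resulting matrix has entries in $\mathbb A$. So $P_\ell W'=w'a_\ell$ for a single column $w'$ and rows $a_\ell$, all with entries in $\mathbb A$. By (3),
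$$\ell\,VW'=(gw')\,a_\ell\qquad(\ell\in\mathcal L).$$
The scalar $gw'$ is nonzero because $VW'$ is invertible. Put $M=(gw')^{-1}VW'$. The facet forms of $M^{-1}K$ are $\ell M=a_\ell$, which have algebraic coefficients. Hence $M^{-1}K$ has algebraic vertices. This completes the proof of Theorem 1. ∎

## 6. Generic polytopes: proof of Theorem 4

Put $k=\lfloor(d^2-1)/m\rfloor$. Since $m\ge d$, we have $k\le d-1$.

**Lower bound.** Let $M$ attain $\kappa=\kappa(K)$. Scaling $M$ does not change any $\operatorname{rk}(\ell M)$, so we may assume that one entry of $M$ equals $1$. For each $i$, choose $\kappa$ real numbers whose $\mathbb A$-span contains the entries of $\ell_iM$.

All coefficients of the forms $\ell_i=(\ell_iM)M^{-1}$ lie in the field generated over $\mathbb A$ by these $m\kappa$ numbers and the other $d^2-1$ entries of $M$. Comparing transcendence degrees gives $md\le m\kappa+d^2-1$. Hence $\kappa\ge d-k$.

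**Upper bound.** We may assume $k\ge1$. We use only that any $d$ of the $\ell_i$ are linearly independent. Consider the $(d-1)$-dimensional spaces of $d\times d$ matrices
$$U_i=\{b\,\ell_i:\ b\in\ker\ell_i\}.$$

The sum of at most $d+1$ of these spaces is direct. To see this, suppose $\sum_{i\in I}b_i\ell_i=0$ with $b_i\in\ker\ell_i$. Each row of this identity is a linear relation among the $\ell_i$, $i\in I$. If $\#I\le d$, all $b_i$ therefore vanish. If $\#I=d+1$, there is only one relation $\sum c_i\ell_i=0$ up to scaling, and all $c_i$ are nonzero. Then $b_i=c_ib$ for a single vector $b$, and $b\in\bigcap_{i\in I}\ker\ell_i=\{0\}$.

Consequently, for every $I\subset\{1,\dots,m\}$,
$$\dim\sum_{i\in I}U_i\ \ge\ (d-1)\min(\#I,d+1)\ \ge\ k\,\#I .$$

Rado's theorem [Ra] says that one can choose linearly independent vectors, one from each member of a finite family of subspaces, provided that every $s$ members span a space of dimension at least $s$. Apply it to the family in which each $U_i$ is repeated $k$ times. We obtain $b_{i1},\dots,b_{ik}\in\ker\ell_i$ such that the $mk$ matrices $b_{ih}\ell_i$ are linearly independent.

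Since $\ell_iXb_{ih}=\operatorname{tr}(Xb_{ih}\ell_i)$, the linear map
$$\mathbb R^{d\times d}\to\mathbb R^{mk},\qquad X\mapsto(\ell_iXb_{ih})_{i,h}$$
is surjective. Its kernel contains $I_d$.

Replace the $b_{ih}$ by nearby rational vectors $b'_{ih}$. The kernel varies continuously near a surjective map, so the new kernel contains an invertible matrix $M$. For each $i$, the vectors $b'_{i1},\dots,b'_{ik}$ remain linearly independent. The equations $\ell_iMb'_{ih}=0$ are then $k$ independent rational relations among the entries of $\ell_iM$. Hence $\operatorname{rk}(\ell_iM)\le d-k$ for all $i$. ∎

## 7. General planar norms: proof of Theorem 5

We count triples of nearby points on a common circle, in the spirit of Solymosi and Vu [SV]. The additional saving comes from the bounded total turning of a convex curve, which makes most of these triples almost collinear.

A *disc* is a set $p+sK$ with $s>0$, and a *circle* is its boundary. We need a version of the standard fact that three points determine at most one strictly convex circle (see [MSW]).

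**Lemma 10.** *Let $a,b,c$ be distinct points on the boundaries of both of the discs $K_1$ and $K_2$. If the three open segments joining them lie in the interiors of both discs, then $K_1=K_2$.*

*Proof.* The points are not collinear, since otherwise the middle one would be an interior point. Write $K_2=h(K_1)$, where $h(x)=\lambda x+v$ and $\lambda>0$. Solve $\alpha a+\beta b+\gamma c=v$ with $\alpha+\beta+\gamma=1-\lambda$. Then
$$h(x)-x=\alpha(a-x)+\beta(b-x)+\gamma(c-x).$$

Suppose $h$ is not the identity, so that $(\alpha,\beta,\gamma)\ne0$. After relabelling the points, we may assume $\beta\gamma\ge0$ and $\beta+\gamma\ne0$. The point $q=(\beta b+\gamma c)/(\beta+\gamma)$ lies on the closed segment from $b$ to $c$, and
$$h(a)-a=(\beta+\gamma)(q-a)\ne0 .$$
So $h$ preserves the line $\Lambda$ through $a$ and $q$, together with its orientation from $a$ to $q$.

The open segment from $a$ to $q$ lies in the interior of both discs. Hence $a$ is the first point of both $\Lambda\cap K_1$ and $\Lambda\cap K_2=h(\Lambda\cap K_1)$. This forces $h(a)=a$, a contradiction. ∎

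**Proof of Theorem 5.** Replace $S$ by a maximal subset whose points are at mutual Euclidean distance at least $1$. This subset is still well-distributed, and $D_S$ does not increase. Choose $\rho$ and $[\,\cdot\,]$ for the new set. We may assume that $N$ is large and $D_S(N)<\infty$.

*Good radii.* For $t\in3\rho\mathbb Z\cap[N/4,N/2]$, the intervals $I_t=[t-\rho,t+\rho]$ are disjoint, and each contains a distance. There are $\gg N$ of them. For a suitable constant $C_1$, at least half contain at most
$$L=C_1D_S(N)/N$$
distances. Call the corresponding $t$ *good*. Note that $L\ge1$.

*Sectors.* Let $A$ be a large constant. Choose extreme points $e_1,\dots,e_n$, in cyclic order, whose polar angles are pairwise at least $A/N$ apart, with $n$ maximal. Then $\nu(N)\ll n\ll N$. It suffices to prove
$$n\ll N^{1/2}L^{5/6}, \tag{5}$$
because this rearranges to $D_S(N)\gg N^{2/5}n^{6/5}$. If $n\le4L$, then $n\ll N^{1/2}L^{1/2}$ and we are done. So assume $n>4L$. Let $u_i\in\partial K$ bisect the angle from $e_i$ to $e_{i+1}$, with indices modulo $n$.

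*Producing triples.* Fix $p\in S$ with $|p|\le N$ and a good $t$. Put $z_i=[p+tu_i]$. If $A$ is large enough in terms of $K$ and $\rho$, then $z_i-p$ lies in the open sector between $e_i$ and $e_{i+1}$. Also $\|z_i-p\|\in I_t$. So the $n$ distinct points $z_i$ lie on at most $L$ circles centred at $p$.

If two of the $z_i$ lie on the same circle, each of the two open arcs between them contains an extreme point of the disc. Neither arc is a segment, so the open chord joining them lies in the interior of the disc.

At least $n-2L\ge n/2$ of the $z_i$ lie on circles that carry three or more of them. On each such circle they form a convex polygon with perimeter $O(N)$ and exterior angles summing to $2\pi$. For a vertex $b$, let $a$ and $c$ be the preceding and following vertices. Over all vertices of all these polygons, the quantities $|a-b|+|b-c|$ sum to $O(LN)$, and the exterior angles sum to at most $2\pi L$.

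For a large constant $C_2$, put
$$r=C_2LN/n\ge1,\qquad\theta=16\pi L/n .$$
At most $n/8$ vertices have $|a-b|+|b-c|>r$, and at most $n/8$ have exterior angle greater than $\theta$. This leaves at least $n/4$ ordered triples $(a,b,c)\in S^3$ with
$$|b|\ll N,\qquad |a-b|+|b-c|\le r,\qquad\angle(b-a,\,c-b)\le\theta. \tag{6}$$

By Lemma 10, a triple produced in this way determines its disc, and hence determines $p$ and $t$. There are $\gg N^2$ choices of $p$ and $\gg N$ good values of $t$. So $\gg N^3n$ distinct triples satisfy (6).

*Counting triples.* Since $S$ is separated, there are $O(N^2)$ choices for $b$ in (6), and then $O(r^2)$ choices for $a$. Given $a$ and $b$, the point $c$ lies in a $2r\times2r\theta$ rectangle, which leaves $O(r(1+r\theta))$ choices. Therefore
$$N^3n\ll N^2r^3(1+r\theta)\ll\frac{N^5L^3}{n^3}+\frac{N^6L^5}{n^5}.$$
So either $n\ll N^{1/2}L^{3/4}$ or $n\ll N^{1/2}L^{5/6}$. Both imply (5).

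Finally, radial projection from $\partial K$ to the Euclidean unit circle is bi-Lipschitz. If the set of extreme points has positive length, it follows that $\nu(N)\gg N$, and hence $D_S(N)\gg N^{8/5}$. ∎
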